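\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{sectsty}
\usepackage[colorlinks=true]{hyperref}
\sectionfont{\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\smax}{\sigma_{\max}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oN}{\overline N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{An El-Zahar-type Theorem for Oriented Discrepancy of Cycle Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

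\begin{document}
\maketitle

\begin{abstract}
For a cycle $C$ in an oriented graph, let $\smax(C)$ be the number of edges that point forwards when $C$ is traversed in the better of its two directions. Freschi and Lo proved that every $n$-vertex oriented graph $G$ with minimum total degree $\delta(G)\ge n/2$ has a Hamilton cycle $C$ with $\smax(C)\ge\delta(G)$. Chang, Cheng, Wang, Wei and Yan conjectured a common strengthening of this theorem and El-Zahar's conjecture: if $n=n_1+\dots+n_k$ with all $n_i\ge3$, and $\delta(G)\ge\sum_i\lceil n_i/2\rceil$, then $G$ has vertex-disjoint cycles $C_1,\dots,C_k$ of lengths $n_1,\dots,n_k$ such that
\[
\smax(C_1)+\dots+\smax(C_k)\ge\delta(G)-(k-1).
\]
We prove this conjecture for all $n\ge n_0$, where $n_0$ is an absolute constant. The number and lengths of the cycles are arbitrary, and neither the hypothesis nor the conclusion has an error term. The bound is best possible for every $k$.
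\end{abstract}

\section{Introduction}\label{sec:intro}

A discrepancy problem for graphs asks for a copy of a given subgraph in which one of two types of edges clearly outnumbers the other. When the types are colors, Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} treated spanning trees of complete graphs, and Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} treated Hamilton cycles in graphs of large minimum degree.

In the oriented version, due to Gishboliner, Krivelevich and Michaeli \cite{GKM}, the type of an edge is its direction. Let $G$ be an oriented graph, and let $\delta(G)$ be the minimum degree of its underlying graph. A traversal of a cycle $C$ of the underlying graph meets some edges forwards and the others backwards. We write $\smax(C)$ and $\smin(C)$ for the larger and the smaller of these two numbers. For a family $\cC$ of disjoint cycles, $\smax(\cC)$ and $\smin(\cC)$ are the sums over its members. The following strengthening of Dirac's theorem was conjectured in \cite{GKM} and proved by Freschi and Lo.

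\begin{theorem}[\cite{FL}]\label{thm:FL}
Every oriented graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ has a Hamilton cycle $C$ with $\smax(C)\ge\delta(G)$.
\end{theorem}

Ai et al.\ \cite{Ai} conjectured Ore-type versions of Theorem~\ref{thm:FL}. Chang, Cheng, Wang, Wei and Yan \cite{CCWWY} proved one of them up to an additive $o(n)$ term, and then studied squares of Hamilton cycles \cite{CCWWY2}. Generalizations of tournaments and digraphs of independence number two are considered in \cite{Guo,Gerke}.

For undirected graphs, the central question about passing from one spanning cycle to several is El-Zahar's conjecture \cite{El}. A \emph{cycle factor of type} $(n_1,\dots,n_k)$ is a family of disjoint cycles of lengths $n_1,\dots,n_k$ covering all vertices. El-Zahar conjectured that minimum degree $\sum_i\lceil n_i/2\rceil$ forces such a factor. This contains the theorems of Dirac and of Corr\'adi and Hajnal \cite{CH} on Hamilton cycles and triangle factors. Abbasi proved it for large graphs.

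\begin{theorem}[\cite{Abbasi}]\label{thm:Abbasi}
There is an integer $n_*$ such that the following holds. If $n=n_1+\dots+n_k\ge n_*$ with all $n_i\ge3$, then every $n$-vertex graph with minimum degree at least $\sum_{i=1}^k\lceil n_i/2\rceil$ has a cycle factor of type $(n_1,\dots,n_k)$.
\end{theorem}

Molla and Treglown \cite{MT} obtained an El-Zahar-type result for digraphs of large minimum semi-degree. Under a condition on the total degree alone, an oriented graph may be acyclic, so backward edges cannot be avoided. Chang et al.\ proposed the following bound on their number.

\begin{conjecture}[\cite{CCWWY}]\label{conj}
Let $n=n_1+\dots+n_k$ with all $n_i\ge3$. Every $n$-vertex oriented graph $G$ with $\delta(G)\ge\sum_{i=1}^k\lceil n_i/2\rceil$ has a cycle factor $\cC$ of type $(n_1,\dots,n_k)$ with $\smax(\cC)\ge\delta(G)-(k-1)$.
\end{conjecture}

We prove this conjecture for all large oriented graphs.

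\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following holds. Let $k\ge1$ and $n=n_1+\dots+n_k\ge n_0$ with all $n_i\ge3$. Let $G$ be an oriented graph on $n$ vertices with $\delta(G)\ge\sum_{i=1}^k\lceil n_i/2\rceil$. Then $G$ has a cycle factor $\cC$ of type $(n_1,\dots,n_k)$ such that
\[
\smax(\cC)\ge\delta(G)-(k-1).
\]
\end{theorem}

For large graphs, Theorem~\ref{thm:main} is a common extension of Theorems~\ref{thm:FL} and~\ref{thm:Abbasi}, both of which are used in its proof. Removing the assumption $n\ge n_0$ would in particular prove El-Zahar's conjecture in full, which to our knowledge is still open.

It was noted in \cite{CCWWY} that transitive tournaments attain the bound. There are also sparser examples. Let $s\ge\max\{3,k\}$, take $s$ independent sets of size $a$ in a linear order, and add all edges from earlier sets to later ones. Then $\delta(G)=n-a$, and every cycle $C$ has $\smin(C)\ge\lceil |C|/s\rceil$. If $n_i\equiv1\pmod s$ for all $i<k$, then $\sum_i\lceil n_i/s\rceil=a+k-1$. Hence $\smax(\cC)\le\delta(G)-(k-1)$ for every cycle factor of this type.

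Since $\lceil m/2\rceil\le 2m/3$ for $m\ge3$, one degree condition handles all types at once.

\begin{corollary}
Let $G$ be an oriented graph on $n\ge n_0$ vertices with $\delta(G)\ge2n/3$. Whenever $n=n_1+\dots+n_k$ with all $n_i\ge3$, there is a cycle factor $\cC$ of type $(n_1,\dots,n_k)$ in $G$ with $\smax(\cC)\ge\delta(G)-(k-1)$.
\end{corollary}

\smallskip
\noindent\textbf{Organization:}
Section~\ref{sec:prep} fixes notation and describes the argument. Section~\ref{sec:tools} contains the results we quote, together with a tiling lemma and a linking lemma. The cycle removal, non-extremal and extremal lemmas are proved in Section~\ref{sec:preparation} and combined in Section~\ref{sec:completion}. Section~\ref{sec:remarks} discusses small $n$.

\section{Preliminaries and proof overview}\label{sec:prep}

\subsection{Notation}

In an oriented graph $G$, the terms neighbor, degree, clique, independent set, path and cycle refer to the underlying graph, as does the independence number $\alpha(G)$. We write $|G|$ for the order of $G$, $N(v)$ for the neighborhood of $v$, and $\oN(v):=V(G)\setminus N(v)$ for its set of \emph{non-neighbors}. Thus \emph{a vertex counts as one of its own non-neighbors}, and $\delta(G)\ge|G|-a$ means that each vertex has at most $a$ non-neighbors.

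For $X,Y\subseteq V(G)$, let $d(v,X):=|N(v)\cap X|$, let $e(X)$ be the number of edges of $G[X]$, and let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $x$ and $y$ adjacent. The sets $X$ and $Y$ may intersect. We write $G-X$ for $G[V(G)\setminus X]$, and in this notation we identify a subgraph with its vertex set. If $P$ is a path or cycle with a chosen traversal, then $\sigma^+(P)$ and $\sigma^-(P)$ count its forward and backward edges. An $(x,y)$-path is always traversed from $x$ to $y$.

\begin{definition}
Let $G$ be a graph or oriented graph on $n$ vertices. A set $X\subseteq V(G)$ is \emph{$(a,\beta)$-sparse} if $|X|\ge a-\beta n$ and $e(X)\le\beta n^2$. We call $G$ \emph{$\beta$-joined} if $e(X,Y)>\beta n^2$ whenever $|X|,|Y|\ge(1/2-\beta)n$.
\end{definition}

The expression $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$. We ignore rounding where it has no effect.

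\subsection{Proof Strategy}

Put $a=n-\delta(G)$. We need a cycle factor with at most $a+k-1$ backward edges, and we find it in four steps.

\smallskip
\textbf{$\bullet$ Step 1: Removing a cycle.}
If $2\delta(G)-n\ge\ell-2$, we find a cycle $C$ of length $\ell$ on which each outside vertex has at most $\smax(C)+1$ neighbors. Deleting $C$ lowers the minimum degree by no more than an induction on $k$ can afford. This leaves the case in which $k\le\sqrt n$ and $n/5\le a\le n/2$.

\smallskip
\textbf{$\bullet$ Step 2: The non-extremal case.}
Suppose that no set of about $a$ vertices is nearly independent. As in \cite{CCWWY}, we partition a reduced graph into cliques and turn them into paths by R\'edei's theorem. Using Reed's coloring theorem for the partition saves a linear number of backward edges, which pays for all connections.

\smallskip
\textbf{$\bullet$ Step 3: The extremal case.}
If there are three disjoint nearly independent sets of size about $a$, then a densest set of the right size spans a cycle that can be removed as in Step~1. If there are only one or two, we construct the factor directly from cliques placed between twin vertices. These pieces generalize the good diamonds of \cite{GKM}: each can be crossed in either direction with at most one backward edge. Averaging over the two directions of each cycle gives an exact bound.

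\smallskip
\textbf{$\bullet$ Step 4: Iteration.}
The induction could reach a small graph only when all cycle lengths are bounded. In that case we first save a linear number of backward edges on a random subset.

\section{Useful lemmas and tools}\label{sec:tools}

\subsection{Regularity and tiling tools}

The \emph{density} of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if passing to subsets of sizes greater than $\eps|A|$ and $\eps|B|$ changes the density by less than $\eps$. We use the following standard forms of the Regularity Lemma and the Embedding Lemma; see \cite{KS}.

\begin{lemma}\label{lem:reg}
Let $1/n\ll1/M\ll\eps,1/M'$ and $d\in[0,1]$. Every $n$-vertex graph $G$ has a spanning subgraph $G'$ and disjoint sets $V_1,\dots,V_r$ of equal size, with $M'\le r\le M$, such that the following hold. The sets cover all but at most $\eps n$ vertices, and each is independent in $G'$. Each pair of them is $\eps$-regular in $G'$ with density $0$ or at least $d$. Every vertex is incident with at most $(d+\eps)n$ edges of $G$ that are not in $G'$.
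\end{lemma}

The sets $V_i$ are the \emph{clusters}. The \emph{reduced graph} has the clusters as its vertices and the pairs of positive density in $G'$ as its edges.

\begin{lemma}\label{lem:embed}
Let $1/m\ll\eps\ll d,1/T,1/L'$ and $2\le s\le T$. Suppose that $V_1,\dots,V_s$ have size $m$ and that all pairs of them are $\eps$-regular with density at least $d$. Then any sets $V_i'\subseteq V_i$ of size at least $dm$ contain a complete $s$-partite graph with one class of size $L'$ in each $V_i'$.
\end{lemma}

We also need Reed's bound on the chromatic number in terms of the maximum degree and the clique number.

\begin{theorem}[\cite{Reed}; see also \cite{KR}]\label{thm:Reed}
There is a constant $\zeta\in(0,1)$ such that every graph $F$ satisfies $\chi(F)\le(1-\zeta)(\Delta(F)+1)+\zeta\omega(F)+1$.
\end{theorem}

This $\zeta$ is fixed from now on. Applying Theorem~\ref{thm:Reed} to the complement and splitting large color classes gives the following.

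\begin{corollary}\label{cor:Reed}
Let $H$ be a graph in which each vertex has at most $a$ non-neighbors, and suppose that $\alpha(H)\le a-x$. For every $T\in\mathbb N$, there is a partition of $V(H)$ into at most $a-\zeta x+1+|H|/T$ cliques of order at most $T$.
\end{corollary}

The choice $x=0$ is always allowed here. An \emph{$L$-tile} is obtained from a tournament on at least two vertices by replacing each vertex with a class of $L$ vertices, and each edge with all $L^2$ edges in the same direction.

\begin{lemma}[Tiling Lemma]\label{lem:tiling}
Let $1/n\ll1/L,\mu$ with $\mu\le1/100$. Let $G$ be an $n$-vertex oriented graph with $\delta(G)\ge n-a$, where $a\le(1/2+\mu)n$. Suppose either that $\beta=0$, or that $\beta\ge\mu$ and $G$ has no $(a,\beta)$-sparse set. Then $G$ contains $h$ disjoint $L$-tiles covering all but at most $4\mu n$ vertices, where
\[
hL\le a-\zeta\beta n+\mu n.
\]
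\end{lemma}

\begin{proof}
Choose $d,1/T\ll\mu$ and $1/n\ll1/M'\ll\eps\ll1/L'\ll d,1/T,1/L$. Apply Lemma~\ref{lem:reg} to the underlying graph of $G$. Let $R$ be the reduced graph, with $r$ clusters of size $m$. Each vertex of $R$ has at most $a_R:=(a+2dn)/m$ non-neighbors.

The union of an independent set of clusters spans at most $dn^2$ edges of $G$. If $\beta>0$, it therefore has fewer than $a-\beta n$ vertices. So in both cases $\alpha(R)\le a_R-\beta n/m$. By Corollary~\ref{cor:Reed}, $V(R)$ has a partition into at most $(a-\zeta\beta n+\mu n)/m$ cliques of order at most $T$.

Since $\delta(R)\ge(1/2-1.1\mu)r$, some matching of $R$ misses at most $3\mu r$ vertices. If a part $\{v\}$ is a singleton and $v$ is matched to $u$, move $u$ into this part. The number of parts does not increase, while the number of parts that are edges of the matching does. Repeating this, we may assume that at most $3\mu r$ parts are singletons.

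Consider a part with at least two clusters. As long as each of them has at least $dm$ unused vertices, Lemma~\ref{lem:embed} gives a complete multipartite graph on unused vertices with classes of size $L'$. The bipartite Ramsey theorem, applied to each pair of classes in turn, finds an $L$-tile in it with one class in each of these clusters. In this way each part yields at most $m/L$ tiles. At most $(\eps+3\mu+d)n\le4\mu n$ vertices remain uncovered.
\end{proof}

\subsection{Further auxiliary results}

R\'edei \cite{Redei} proved that each tournament has a directed Hamilton path. Closing this path gives the form that we use.

\begin{lemma}\label{lem:Redei}
A tournament on $s\ge2$ vertices has a closed walk of length $s$ that visits every vertex and has at most one backward step.
\end{lemma}

Two distinct vertices outside a set $Q$ are \emph{$Q$-twins} if both are adjacent to all of $Q$ and they have the same out-neighbors in $Q$.

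\begin{lemma}\label{lem:twins}
If $Q$ is a non-empty clique and $c,c'$ are $Q$-twins, then there is a $(c,c')$-path with interior $Q$ and at most one backward edge.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Redei} to $Q\cup\{c\}$, start the walk at $c$, and let its last step go to $c'$ instead of $c$.
\end{proof}

\begin{theorem}[\cite{SS}]\label{thm:SS}
If $F$ and $H$ are $n$-vertex graphs with $2\Delta(F)\Delta(H)<n$, then the complement of $F$ contains a copy of $H$.
\end{theorem}

An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for each vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$.

\begin{theorem}[\cite{KOT}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\eta<1$. Every $n$-vertex robust $(\nu,\tau)$-outexpander with all in- and outdegrees at least $\eta n$ has a directed Hamilton cycle.
\end{theorem}

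The next two lemmas concern undirected graphs.

\begin{lemma}\label{lem:sample}
Let $1/n\ll\mu\ll\beta'\ll\beta\le1/100$, and let $H$ be a $\beta$-joined $n$-vertex graph with $\delta(H)\ge(1/2-\mu)n$. Let $V'\subseteq V(H)$ have size at least $(1-\mu/2)n$, and let $U$ be a uniformly random $u$-subset of $V'$, where $u\ge n^{1/5}$. With probability at least $1-n^{-2}$, the graph $H[U]$ is $\beta'$-joined and $d(v,U)\ge(1/2-2\mu)u$ for all $v\in V(H)$.
\end{lemma}

\begin{proof}
For $v,w\in V(H)$, put $S_{vw}:=\{x\in\oN(v):d(x,\oN(w))\ge\beta n/2\}$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, with the stated probability we have
\begin{equation}\label{eq:sample}
\bigl||S\cap U|/u-|S|/n\bigr|\le\mu
\end{equation}
for each of the $O(n^3)$ sets $S$ of the form $\oN(v)$, $N(x)\cap\oN(w)$ or $S_{vw}$. The degree bound follows.

Suppose that $X,Y\subseteq U$ have size at least $(1/2-\beta')u$ and $e(X,Y)\le\beta'u^2$. Choose $v\in Y$ and $w\in X$ with $d(v,X),d(w,Y)\le3\beta'u$. The set $\oN(v)\cap U$ has size at most $(1/2+2\mu)u$ and contains at least $(1/2-4\beta')u$ vertices of $X$. So it has at most $5\beta'u$ vertices outside $X$, and $|\oN(v)|\ge(1/2-\beta)n$ by \eqref{eq:sample}. The same holds for $w$ and $Y$. Consequently
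\[
e(\oN(v)\cap U,\oN(w)\cap U)\le11\beta'u^2.
\]
However, $e(\oN(v),\oN(w))>\beta n^2$, so $|S_{vw}|\ge\beta n/2$. By \eqref{eq:sample}, the left-hand side above is at least $(\beta u/3)^2$, a contradiction.
\end{proof}

\begin{lemma}[Linking Lemma]\label{lem:link}
Let $1/n\ll\mu\ll\beta\le1/100$, and let $H$ be a $\beta$-joined $n$-vertex graph with $\delta(H)\ge(1/2-\mu)n$. Let $x_1,y_1,\dots,x_j,y_j$ be distinct vertices, where $j\le n^{2/3}$, and let $m_1,\dots,m_j\ge4$ be integers with sum $n$. Then $H$ has disjoint $(x_i,y_i)$-paths of orders $m_i$, for $1\le i\le j$.
\end{lemma}

\begin{proof}
Regard all $x_i,y_i$ as used. We first construct the paths with $m_i\le n^{1/4}$; fewer than $\mu n/2$ vertices are used during this stage. Extend a path greedily from $x_i$ through $m_i-4$ unused vertices. As $H$ is $\beta$-joined, some edge joins an unused neighbor of its last vertex to an unused neighbor of $y_i$. This completes the path.

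Partition the unused vertices randomly into sets $U_i$ of sizes $m_i-2$, one for each remaining index. Choose $\mu\ll\beta'\ll\beta$. We may assume that every $U_i$ satisfies the conclusion of Lemma~\ref{lem:sample}. Fix $U=U_i$ and put $u=|U|$.

Let $S\subseteq U$ with $\mu u<|S|<(1-\mu)u$, and let $S'$ consist of the vertices of $U$ with fewer than $\mu^2u$ neighbors in $S$. We show that
\begin{equation}\label{eq:expand}
|U\setminus S'|\ge|S|+\mu^2u.
\end{equation}
Suppose not. Then $S'$ is non-empty, and the degree of any of its vertices gives $|S|\le(1/2+3\mu)u$. Since $e(S,S')\le\mu^2u^2$, some vertex of $S$ has at most $\mu u$ neighbors in $S'$, so $|S'|\le(1/2+3\mu)u$ too. As $|S|+|S'|>(1-\mu^2)u$, both sets have size at least $(1/2-4\mu)u$. This is impossible in the $\beta'$-joined graph $H[U]$.

Replace each edge of $H[U]$ by two opposite edges. Add a vertex with out-neighborhood $N(x_i)\cap U$ and in-neighborhood $N(y_i)\cap U$. By \eqref{eq:expand}, the result is a robust $(\mu^2/2,2\mu)$-outexpander, and its in- and outdegrees are at least $(u+1)/3$. The Hamilton cycle given by Theorem~\ref{thm:KOT} yields an $(x_i,y_i)$-path with interior $U$.
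\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

An \emph{instance} consists of an $n$-vertex oriented graph $G$ and integers $3\le n_1\le\dots\le n_k$ with sum $n$ such that $\delta(G)\ge\sum_i\lceil n_i/2\rceil$. A \emph{factor} of the instance is a cycle factor of type $(n_1,\dots,n_k)$. We write $q$ for the number of odd $n_i$, and put
\[
a:=n-\delta(G),\qquad t:=\delta(G)-\sum_{i=1}^k\lceil n_i/2\rceil.
\]
Thus $2\delta(G)-n=n-2a=2t+q$, and any two vertices have at least this many common neighbors.

\begin{definition}
An instance is \emph{solvable} if it has a factor $\cC$ with $\smax(\cC)\ge\delta(G)-(k-1)$, or equivalently $\smin(\cC)\le a+k-1$. It is \emph{reducible} if $k\ge2$ and there is a cycle $C$ of length $n_1$ such that $(G-C;n_2,\dots,n_k)$ is an instance and
\[
\delta(G-C)\ge\delta(G)-\smax(C)-1.
\]
It is \emph{critical} if $2\le k\le t$ and $n_1\ge2t+2$.
\end{definition}

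A critical instance has $2k\le n_1\le n/k$. Hence, for large $n$, it satisfies
\begin{equation}\label{eq:critical}
n_1\ge6,\qquad q\le k\le\sqrt n,\qquad n-2a\le n_1+k,\qquad n/5\le a\le n/2.
\end{equation}
Our main task is to show that every large instance is solvable or reducible.

\subsection{Preparation of Theorem~\ref{thm:main}}\label{sec:preparation}

The first lemma below will dispose of the instances that are not critical and are not covered by Theorems~\ref{thm:FL} and~\ref{thm:Abbasi}. The remaining lemmas deal with critical instances.

\medskip
\noindent\textbf{4.1.1 Cycle Removal Lemma.}

Replacing a segment of a cycle by an outside vertex is a basic move in \cite{FL}, and averaging over insertion positions appears in \cite{Ai}. We combine the two ideas to control the degrees into a cycle of prescribed length.

\begin{lemma}[Cycle Removal Lemma]\label{lem:removal}
Let $\ell\ge3$, and let $G$ be an $n$-vertex oriented graph with $2\delta(G)-n\ge\ell-2$. Then $G$ has a cycle $C$ of length $\ell$ such that $d(v,C)\le\smax(C)+1$ for every $v\notin V(C)$.
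\end{lemma}

\begin{proof}
For a cycle $C$, put $g(C):=\min\{\smax(C),|C|-1\}$. Note that $g(C)\ge2$.

\begin{claim}\label{cl:improve}
If $v\notin V(C)$ and $d(v,C)>g(C)$, then $G[V(C)\cup\{v\}]$ has a cycle $C'$ with $g(C')>g(C)$.
\end{claim}

\begin{proof}
Traverse $C$ so that $\sigma^+(C)=\smax(C)$, and let $u_1,\dots,u_d$ be the neighbors of $v$ on $C$ in cyclic order. Obtain $C_i$ by replacing the segment from $u_i$ to $u_{i+1}$ with $u_ivu_{i+1}$, where $u_{d+1}=u_1$. Each edge of $C$ is missing from exactly one $C_i$. Each edge between $v$ and $C$ occurs twice, once in each direction. Since $d>g(C)$,
\[
\sum_{i=1}^d\sigma^+(C_i)=(d-1)\smax(C)+d\ge(d-1)g(C)+d>d\,g(C).
\]
So $\sigma^+(C_i)>g(C)$ for some $i$. Also $|C_i|-1\ge d>g(C)$, as $C_i$ contains $v,u_1,\dots,u_d$.
\end{proof}

Call $C$ \emph{good} if $d(v,C)\le g(C)+1$ for all $v\notin V(C)$. The graph contains a triangle, and every triangle is good. Among good cycles of length at most $\ell$, choose $C$ with $g(C)$ maximum and, subject to this, with $|C|$ maximum. Suppose that $|C|<\ell$.

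\emph{Case 1: some $v\notin V(C)$ has $d(v,C)=g(C)+1$.}
Let $C'$ maximize $g$ among the cycles of $G[V(C)\cup\{v\}]$. Then $|C'|\le\ell$. By Claim~\ref{cl:improve}, we have $g(C')>g(C)$, and each vertex of $V(C)\cup\{v\}$ outside $C'$ has at most $g(C')$ neighbors on $C'$. Every other vertex $w$ outside $C'$ satisfies
\[
d(w,C')\le d(w,C)+1\le g(C)+2\le g(C')+1.
\]
Thus $C'$ is good, contrary to the choice of $C$.

\emph{Case 2: $d(v,C)\le g(C)$ for all $v\notin V(C)$.}
Traverse $C$ so that $\sigma^+(C)=\smax(C)$. Choose a backward edge if there is one, and any edge otherwise. At least $g(C)$ of the other edges are forward. The ends of the chosen edge have at least $\ell-2$ common neighbors, of which at most $|C|-2<\ell-2$ lie on $C$. Inserting an outside common neighbor gives a cycle $C'$ with $|C'|=|C|+1$ and $g(C')\ge g(C)$. Each vertex outside $C'$ has at most $g(C)+1$ neighbors on it. So $C'$ is good, again a contradiction.
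\end{proof}

\medskip
\noindent\textbf{4.1.2 Non-extremal Lemmas.}

We next consider graphs without a sparse set, beginning with those that are joined.

\begin{lemma}\label{lem:nonext}
Let $1/n\ll\mu\ll\beta\le1/100$. Let $G$ be a $\beta$-joined $n$-vertex oriented graph with $\delta(G)\ge n-a$, where $a\le(1/2+\mu)n$, and suppose that $G$ has no $(a,\beta)$-sparse set. Let $x_1,y_1,\dots,x_j,y_j$ be distinct vertices, where $j\le n^{3/5}$, and let $m_1,\dots,m_j\ge4$ be integers with sum $n$. Then $G$ has disjoint $(x_i,y_i)$-paths of orders $m_i$ with at most $a-\zeta\beta n/4$ backward edges in total.
\end{lemma}

\begin{proof}
Choose $\mu\ll\lambda\ll\beta'\ll\beta$ and put $L=\lceil1/\mu\rceil$. Split the vertices other than the $x_i,y_i$ randomly into a set $U$ of size $\lambda n$ and a set $U'$ of size $n'\ge(1-2\lambda)n$. We may assume that both sets satisfy the conclusion of Lemma~\ref{lem:sample}.

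Put $a':=\min\{a,(1/2+2\mu)n'\}$, so that $\delta(G[U'])\ge n'-a'$. As $a'\ge a-2\lambda n$, the graph $G[U']$ has no $(a',\beta/2)$-sparse set. Lemma~\ref{lem:tiling} gives $h$ disjoint $L$-tiles covering all but at most $8\mu n$ vertices of $U'$, with $hL\le a-\zeta\beta n/3$. In particular $h\le\mu n$. Following the walk from Lemma~\ref{lem:Redei} $L$ times, we find in each tile a Hamilton path with at most $L$ backward edges.

Recall that $G[U]$ is $\beta'$-joined and that all vertices have at least $(1/2-2\mu)|U|$ neighbors in $U$. Hence, while at most $3\mu n$ vertices of $U$ are used, any two vertices can be connected by a path whose interior consists of two unused vertices of $U$. Use such connections to join the $h$ paths into one path $P$. Then
\[
\sigma^-(P)\le hL+3\mu n\qquad\text{and}\qquad|P|\le(1-\lambda+2\mu)n\le n-6j.
\]
We can therefore cut $P$ into segments $P_1,\dots,P_j$, possibly empty, with $|P_i|\le\max\{m_i-6,0\}$. If $P_i$ is non-empty, connect $x_i$ to its first vertex in the same way, let $x_i'$ be its last vertex, and put $m_i'=m_i-|P_i|-2$. Otherwise put $x_i'=x_i$ and $m_i'=m_i$.

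Let $H$ be induced by all $x_i',y_i$ and the vertices not yet used. Then $m_i'\ge4$ and $\sum_im_i'=|H|$. The symmetric difference of $V(H)$ and $U$ has size at most $11\mu n$. Thus $H$ is $(\beta'/2)$-joined, $\delta(H)\ge(1/2-\sqrt\mu)|H|$, and $j\le|H|^{2/3}$. Lemma~\ref{lem:link} supplies $(x_i',y_i)$-paths of orders $m_i'$, which complete our paths. The total number of backward edges is at most
\[
hL+3\mu n+3j+|H|\le a-\zeta\beta n/3+2\lambda n\le a-\zeta\beta n/4.\qedhere
\]
\end{proof}

A graph that has no sparse set and is not joined is close to two disjoint cliques.

\begin{lemma}\label{lem:cliques}
Let $1/n\ll\beta\ll\eta\ll1$. If the graph $G$ of a critical instance has no $(a,\eta)$-sparse set and is not $\beta$-joined, then the instance has a factor $\cC$ with $\smin(\cC)\le a$.
\end{lemma}

\begin{proof}
Take $X,Y$ of size at least $(1/2-\beta)n$ with $e(X,Y)\le\beta n^2$. Some vertex has at most $3\beta n$ neighbors in $Y$, so $a\ge(1/2-4\beta)n$.

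Suppose that $|X\cap Y|\ge2\sqrt\beta n$. Then some vertex of $X\cap Y$ has at most $\sqrt\beta n$ neighbors in $X\cup Y$, so $|X\cup Y|\le(1/2+\sqrt\beta)n$. It follows that $|X\cap Y|\ge(1/2-2\sqrt\beta)n$, and $X\cap Y$ is $(a,\eta)$-sparse, a contradiction. Hence $|X\cap Y|<2\sqrt\beta n$. So $X$ and its complement both have size at least $(1/2-3\sqrt\beta)n$, and at most $4\sqrt\beta n^2$ edges run between them.

At most $32\sqrt\beta n$ vertices have $n/4$ or more neighbors across this partition. Move them all to the opposite side simultaneously. The new sides $V_1,V_2$ satisfy
\[
\bigl||V_j|-n/2\bigr|\le35\sqrt\beta n,\qquad
\delta(G[V_j])\ge n/4-32\sqrt\beta n,\qquad
e(V_1,V_2)\le36\sqrt\beta n^2.
\]
Put $\mu=\beta^{1/3}$ and $a_j=(1/2+\mu)|V_j|$, so that $\delta(G[V_j])\ge|V_j|-a_j$. Since $\delta(G)\ge n/2$, at most $\mu|V_j|^2$ ordered pairs in $V_j$ are non-adjacent. Thus $G[V_j]$ is $(1/100)$-joined and has no $(a_j,1/100)$-sparse set.

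We now distribute the lengths. Let $J=\{k\}$ if $n_{k-1}\le n_k/2$, and $J=\{k-1,k\}$ otherwise. Put $s=\sum_{i\in J}n_i$. Assign the lengths $n_i$ with $i\notin J$ one at a time to the side with more remaining room. After receiving $n_i$, that side still has room at least $(s-n_i)/2\ge n_k/4$. So the final amounts of room $s_1,s_2$ have sum $s$ and are both at least $n_k/4\ge s/8$. For $i\in J$, write $n_i=m_{i1}+m_{i2}$ with integers satisfying $|m_{ij}-n_is_j/s|\le1$ and $\sum_{i\in J}m_{ij}=s_j$. Then $m_{ij}\ge n_k/16-1\ge4$, because $n_k\ge\sqrt n$.

Any two vertices have at least $2t\ge4$ common neighbors, so no three vertices meet all edges between $V_1$ and $V_2$. By K\H{o}nig's theorem, four of these edges are disjoint. Reserve two of them for each $i\in J$, and request a path of order $m_{ij}$ between their ends in $V_j$. Choose the directions of these two paths to agree around the resulting cycle. For each $i\notin J$, reserve a further disjoint edge inside the assigned side, and request a path of order $n_i$ between its ends. Lemma~\ref{lem:nonext}, applied on each side, gives a factor with
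\[
\smin(\cC)\le(1/2+\mu-\zeta/400)n+k+2\le a.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{4.1.3 Extremal Lemmas.}

Consider a critical instance with disjoint $(a,\beta)$-sparse sets $X_1,\dots,X_p$, where $p\le3$ and $1/n\ll\beta\ll1$. Call a vertex \emph{typical} if it has at most $\sqrt\beta n$ neighbors in the set $X_j$ containing it, if there is one, and at most $\sqrt\beta n$ non-neighbors in each $X_j$ not containing it.

The degrees in $G[X_j]$ sum to at most $2\beta n^2$. The number of non-adjacent pairs with exactly one end in $X_j$ is at most $|X_j|(a-|X_j|)+2e(X_j)\le3\beta n^2$. So at most $15\sqrt\beta n$ vertices are not typical. Put $\eps:=20\sqrt\beta$. Since a typical vertex of $X_j$ has at most $a$ non-neighbors, we obtain the following.
\begin{itemize}
\item[(T1)] At most $\eps n$ vertices are not typical, and $\bigl||X_j|-a\bigr|\le\eps n$ for each $j$.
\item[(T2)] A typical vertex in $X_j$ has at most $\eps n$ neighbors in $X_j$ and at most $\eps n$ non-neighbors outside $X_j$. A typical vertex outside $X_j$ has at most $\eps n$ non-neighbors in $X_j$.
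\end{itemize}

For $p=3$ we use a standard exchange argument, in the spirit of Lov\'asz's partition theorem \cite{Lovasz}.

\begin{lemma}\label{lem:three}
Let $1/n\ll\beta\ll1$. A critical instance with three disjoint $(a,\beta)$-sparse sets is reducible.
\end{lemma}

\begin{proof}
We have $n\ge3a-3\eps n$, so \eqref{eq:critical} gives $n/4\le n_1\le n/2$. Choose a set $S$ of size $n_1$ with $e(S)$ maximum. Exchanging a vertex of minimum degree in $G[S]$ for an outside vertex cannot increase $e(S)$. Hence
\begin{equation}\label{eq:densest}
d(v,S)\le\delta(G[S])+1\qquad\text{for all }v\notin S.
\end{equation}
Put $b:=n_1-\delta(G[S])\le a$. Vertices in $S$ have at most $b$ non-neighbors in $S$, while vertices outside $S$ have at least $b-1$.

If $S\cap X_j$ contains a typical vertex, then $|S\cap X_j|\le b+\eps n$ by (T2). Otherwise the same bound follows from (T1). If $X_j\setminus S$ contains a typical vertex, then $|S\cap X_j|\ge b-1-\eps n$. Otherwise $|S\cap X_j|\ge a-2\eps n$. In all cases,
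\[
|X_j\cap S|\ge b-2\eps n\qquad\text{and}\qquad|X_j\setminus S|\ge a-b-2\eps n.
\]
Summing over $j$ gives $b\le n_1/3+2\eps n\le n_1/2$ and $a-b\le(n-n_1)/3+2\eps n$.

By Theorem~\ref{thm:FL}, $G[S]$ has a Hamilton cycle $C$ with $\smax(C)\ge\delta(G[S])$. By \eqref{eq:densest},
\[
\delta(G-C)\ge\delta(G)-\delta(G[S])-1=(n-n_1)-(a-b)-1\ge\frac{n-n_1+k}{2}\ge\sum_{i=2}^k\lceil n_i/2\rceil.
\]
So $C$ has both of the required properties.
\end{proof}

\begin{lemma}\label{lem:onetwo}
Let $1/n\ll\beta\ll\eta\ll1$ and $p\in\{1,2\}$. Suppose that a critical instance has disjoint $(a,\beta)$-sparse sets $X_1,\dots,X_p$ with $\alpha(G-(X_1\cup X_p))\le a-\eta n$. Then it has a factor $\cC$ with $\smin(\cC)\le a$.
\end{lemma}

\begin{proof}
Put $\xi=\zeta\eta/10$ and choose constants with
\[
\eps\ll\gamma\ll1/L\ll1/T\ll\xi.
\]
For $j\le p$, let $A_j:=\{v:d(v,X_j)\le\gamma n\}$. These sets are disjoint, as no vertex has more than $a$ non-neighbors. A typical vertex lies in $A_j$ exactly when it lies in $X_j$. Hence $\bigl||A_j|-a\bigr|\le2\eps n$, and
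\begin{equation}\label{eq:Aj}
d(v,A_j)\le2\gamma n\quad\text{and}\quad|\oN(v)\setminus A_j|\le2\gamma n\qquad\text{for all }v\in A_j.
\end{equation}

Let $x=\max\{|A_j|-a,0\}$. The graph $G[A_j]$ has minimum degree at least $x$, and so has at least $xn/10$ edges. By \eqref{eq:Aj}, a maximal matching in it has at least $x/(40\gamma)$ edges. We can thus fix a matching $M_j$ in $G[A_j]$ with exactly $2x\le4\eps n$ edges. Partition $A_j$ into the edges of $M_j$ and single vertices. The number of parts is
\[
r_j:=|A_j|-|M_j|=a-\bigl||A_j|-a\bigr|.
\]
By symmetry, assume that $r:=r_1\ge r_p$. Let $\cA$ be this partition of $A_1$, and put $B:=V(G)\setminus A_1$. Since $|A_1|+r\le2a$, we have
\begin{equation}\label{eq:r}
a-2\eps n\le r\le a\qquad\text{and}\qquad|B|-r\ge n-2a\ge q.
\end{equation}

Split the vertices outside $A_1\cup A_p$ into the set $B'$ of typical vertices and the set $W$ of the others. Then $|W|\le\eps n$, and we have three further properties.
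\begin{itemize}
\item[(B1)] Each vertex of $W$ has at least $(\gamma-\eps)n$ typical neighbors in each $A_j$.
\item[(B2)] Each vertex of $B\setminus W$ has at most $2\gamma n$ non-neighbors in $A_1$.
\item[(B3)] Each subset of $B'$ has a partition into at most $a-9\xi n$ cliques of order at most $T$.
\end{itemize}
Here (B1) follows from the definition of $A_j$, and (B2) from (T1), (T2) and \eqref{eq:Aj}. Corollary~\ref{cor:Reed} gives (B3), since $B'$ avoids $X_1\cup X_p$.

\begin{claim}\label{cl:B}
There is a partition $\cB$ of $B$ into exactly $r$ cliques of order at most $T+1$ such that
\begin{itemize}
\item[\textnormal{(i)}] at least $q$ parts have order two;
\item[\textnormal{(ii)}] at least $\xi n$ parts are single vertices outside $W$;
\item[\textnormal{(iii)}] a part meeting $W$ consists of one vertex of $W$ and at most one typical vertex.
\end{itemize}
\end{claim}

\begin{proof}
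It suffices to find such a partition with at most $r$ parts. Indeed, we can then keep $q$ parts of order two and split the other parts until there are exactly $r$, because $|B|-q\ge r$ by \eqref{eq:r}.

Let $p=1$. Since $|B'|\ge a-3\eps n$ and $\alpha(G[B'])\le a-\eta n$, a maximal matching in $G[B']$ has at least $\eta n/3\ge q$ edges. Take $q$ of them as parts. Take the vertices of $W$ and $\xi n$ further vertices of $B'$ as singletons, and apply (B3) to the rest. This gives at most $q+\eps n+a-8\xi n\le r$ parts.

Let $p=2$. Take the vertices of $W$ and $\min\{q,|B'|\}$ vertices of $B'$ as singletons, and apply (B3) to the rest of $B'$. This partitions $W\cup B'$ into at most $a-8\xi n$ cliques. Extend each of them by its own typical vertex of $A_2\setminus V(M_2)$. This can be done greedily. We start with the vertices of $W$, using (B1). Each other clique has at least $a-(T+10)\eps n\ge a-\xi n$ candidates by (T1) and (T2).

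The extended cliques, the edges of $M_2$ and the remaining vertices of $A_2$ partition $B$ into $r_2\le r$ parts satisfying (ii) and (iii). At least $|M_2|+|W|+\min\{q,|B'|\}$ parts have order two. This number is at least $q$, since $|M_2|+|W|+|B'|=|B|-r_2\ge q$.
\end{proof}

A \emph{chain of rank} $s$ is a union $S$ of $s+1$ members of $\cA$ and $s$ members of $\cB$, together with two \emph{ends} $c,c'\in S\cap A_1$. We require that $G[S]$ has a Hamilton $(c,c')$-path and a Hamilton $(c',c)$-path with at most $2s$ backward edges in total. The two paths need not be reverses of each other. A singleton of $\cA$ is a \emph{trivial} chain, with rank $0$ and $c=c'$.

Fix $q$ members of $\cB$ of order two and call them \emph{special}. We build disjoint chains in three rounds, always choosing new vertices of $A_1$ outside $V(M_1)$. The first two rounds involve at most $20\eps n$ vertices of $A_1$. Note that among any five common neighbors of a set $Q$ with $|Q|\le2$, two are $Q$-twins.

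\emph{Round 1.} Let $Q\in\cB$ be special or meet $W$. By (B1), (B2), (T2) and (iii), it has at least $\gamma n/2$ common neighbors in $A_1$. Choose unused $Q$-twins $c,c'$ among them. By Lemma~\ref{lem:twins}, $Q\cup\{c,c'\}$ is a chain of rank $1$.

\emph{Round 2.} Let $Q$ be an edge of $M_1$. By \eqref{eq:Aj} and (ii), we can choose $Q$-twins $y,y'$ among the unused singletons of $\cB$. By (B2), we can choose distinct unused $c,c'\in A_1$ adjacent to $y,y'$, respectively. Lemma~\ref{lem:twins} lets us cross $Q$ between $y$ and $y'$ in either direction with at most one backward edge. Each of the edges $cy$ and $c'y'$ is backward in exactly one of the two directions. So $Q\cup\{c,y,y',c'\}$ is a chain of rank $2$.

\emph{Round 3.} Divide the unused members of $\cB$ of order at least two into at most $n/L+1$ batches, each with at most $L$ members. For a batch $Q_1,\dots,Q_s$ with union $Y$, choose unused vertices $c_0,\dots,c_s\in A_1$ that are pairwise $Y$-twins. Placing $Q_i$ between $c_{i-1}$ and $c_i$ gives a chain of rank $s$, by Lemma~\ref{lem:twins}.

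To see that this choice is possible, note that the three rounds create at most $\xi n/4$ chains and leave at least $(\xi-8\eps)n$ members of $\cB$ unused. We have $|\cA|=|\cB|$, and each chain uses one more member of $\cA$ than of $\cB$. So at all times at least $\xi n/2$ members of $\cA$ are unused, and after Round~2 they are all singletons. By (B2), at least $\xi n/2-2\gamma nL(T+1)\ge\xi n/4$ of them are adjacent to all of $Y$. Among these, $L+1$ have the same out-neighbors in $Y$.

Make each unused vertex of $A_1$ a trivial chain; there are at least $\xi n/2$ of these. Let $z$ be the total number of chains. Exactly $z$ members of $\cB$ lie in no chain, and all are single vertices outside $W$. Call these vertices \emph{free}. Give a chain $S$ the \emph{weight} $|S|+1$, so that the weights sum to $n$.

\begin{claim}\label{cl:groups}
The chains can be divided into $k$ groups with total weights $n_1,\dots,n_k$.
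\end{claim}

\begin{proof}
The $q$ chains containing special members have weight $5$. Put one in each group with $n_i$ odd. The remaining capacity of each group is now even and non-negative. Since $n\equiv q\pmod2$, the other chains of odd weight can be paired up. Treat each pair, and each non-trivial chain of even weight, as one item. All items have even weight at most $\Lambda:=2L(T+2)+4$.

Place the items one at a time. The trivial chains have not yet been placed, so the total remaining capacity is always at least $\xi n>\Lambda k$. Hence some group has room for the next item. Finally, fill the groups with the trivial chains, each of weight $2$.
\end{proof}

Order each group cyclically, say as $S_1,\dots,S_m$, where $S_i$ has ends $c_i,c_i'$. Call the pairs $(c_i',c_{i+1})$, with indices modulo $m$, its \emph{gaps}. If $m=1$, the chain is non-trivial, so the two vertices of a gap are always distinct.

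Form a bipartite graph between the $z$ gaps and the $z$ free vertices by joining a gap to the common neighbors of its two vertices. By \eqref{eq:Aj}, each gap misses at most $4\gamma n$ free vertices. A vertex of $A_1$ lies in at most two gaps, so by (B2) each free vertex misses at most $4\gamma n$ gaps. As $4\gamma n\le z/2$, Hall's theorem gives a perfect matching. Put each free vertex into its gap.

The $i$th group now yields two cycles on the same $n_i$ vertices. One visits its chains in the chosen order and uses their $(c,c')$-paths. The other visits them in the opposite order and uses their $(c',c)$-paths. Each edge at a free vertex is backward in exactly one of these traversals. Hence the two traversals together have at most twice as many backward edges as there are members of $\cB$ in their vertex set. Choosing the better cycle for each group gives $\smin(\cC)\le|\cB|=r\le a$.
\end{proof}

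\subsection{Completion of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proposition}\label{prop:step}
There is an integer $K\ge n_*$ such that every instance with $n\ge K$ is solvable or reducible.
\end{proposition}

\begin{proof}
If $k=1$, apply Theorem~\ref{thm:FL}. If $t\le k-1$, then any factor given by Theorem~\ref{thm:Abbasi} will do, because
\begin{equation}\label{eq:trivial}
\smax(\cC)\ge\sum_i\lceil n_i/2\rceil=\delta(G)-t.
\end{equation}
If $k\ge2$ and $n_1\le2t+1$, take the cycle $C$ given by Lemma~\ref{lem:removal} with $\ell=n_1$. Since $t\ge\lfloor n_1/2\rfloor$, we have $\delta(G-C)\ge\delta(G)-n_1\ge\sum_{i\ge2}\lceil n_i/2\rceil$. So the instance is reducible.

We may now assume that the instance is critical. Let
\[
1/K\ll\beta_0\ll\beta_1\ll\beta_2\ll\beta_3\ll1.
\]
Suppose first that $G$ has no $(a,\beta_1)$-sparse set, and hence no $(a,\beta_0)$-sparse set. If $G$ is not $\beta_0$-joined, apply Lemma~\ref{lem:cliques}. If it is, apply Lemma~\ref{lem:nonext} to the ends of $k$ disjoint edges, with $m_i=n_i$. This gives a factor with $\smin(\cC)\le a-\zeta\beta_0n/4+k\le a$.

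Suppose next that $X_1$ is $(a,\beta_1)$-sparse. If $\alpha(G-X_1)\le a-\beta_2n$, apply Lemma~\ref{lem:onetwo} with $p=1$. Otherwise there is an independent set $X_2$, disjoint from $X_1$, such that both sets are $(a,\beta_2)$-sparse. If $\alpha(G-(X_1\cup X_2))\le a-\beta_3n$, apply Lemma~\ref{lem:onetwo} with $p=2$. Otherwise there are three disjoint $(a,\beta_3)$-sparse sets, and Lemma~\ref{lem:three} applies.
\end{proof}

Fix this $K$. Two statements follow from Proposition~\ref{prop:step} by induction on $k$.
\begin{itemize}
\item[(I1)] Every instance with $n_k\ge K$ is solvable.
\item[(I2)] Every instance with $n\ge K$ has a factor $\cC$ with $\smax(\cC)\ge\delta(G)-(k-1)-2K$.
\end{itemize}
Indeed, by the definition of reducibility, either bound passes from the reduced instance to the original one. For (I1), a reduction preserves the largest length. For (I2), the case $n\le2K$ follows from Theorem~\ref{thm:Abbasi}, and if $n>2K$ then a reduced instance has at least $n/2\ge K$ vertices.

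It remains to treat instances with $n_k<K$, where we may take $1/n\ll\mu\ll1/K$. If $a\le n/(2K)$, then Theorem~\ref{thm:SS} partitions $V(G)$ into cliques of orders $n_1,\dots,n_k$. Lemma~\ref{lem:Redei} gives a factor with $\smin(\cC)\le k\le a+k-1$. So assume that $a>n/(2K)$. By \eqref{eq:trivial}, we may also assume that $t\ge k\ge n/K$.

Some length $\ell<K$ occurs at least $n/K^2$ times among the $n_i$. Put $\lambda=1/(2K^2)$ and $L=\ell(\ell-1)$. A random choice gives a set $U$ of size $\lambda n$ such that every vertex has at most $\lambda a+\mu|U|$ non-neighbors in $U$ and at most $(1-\lambda)a+\mu n$ outside $U$. Apply Lemma~\ref{lem:tiling} to $G[U]$ with $\beta=0$. We obtain $h$ disjoint $L$-tiles covering all but at most $4\mu n$ vertices of $U$, with $hL\le\lambda a+2\mu n$.

\begin{claim}\label{cl:short}
The tiles can be covered by a family $\cC_0$ of disjoint cycles of length $\ell$, each with at most one vertex outside $U$, such that $\smin(\cC_0)\le|\cC_0|+(1-1/\ell)hL$.
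\end{claim}

\begin{proof}
Consider a tile with $s$ classes, labeled by $\mathbb Z_s$. We cover it by cycles $C$ with $\sum_C(\smin(C)-1)\le(1-1/\ell)L$.

Suppose that $s\ge3$ or $\ell$ is even. With $u=\lceil\ell/s\rceil$ we have $2u\le\ell\le su$, so we can write $\ell=s_1+\dots+s_u$ with $2\le s_j\le s$. For $i\in\mathbb Z_s$, apply Lemma~\ref{lem:Redei} to each of the tournaments on $\{i+1,\dots,i+s_j\}$, and concatenate the $u$ closed walks at $i+1$. This gives a closed walk of length $\ell$ with at most $u$ backward steps. Together, the $s$ walks visit each label exactly $\ell$ times. Take each walk $L/\ell$ times and use a new vertex of the tile for each visit. We obtain $sL/\ell$ disjoint cycles covering the tile, each with $\smin(C)-1\le u-1\le(\ell-1)/s$.

Suppose that $s=2$ and $\ell$ is odd. Split the tile into $2\ell$ paths of order $\ell-1$, and close each by an unused common neighbor of its ends outside $U$. This is possible, since $U$ and the vertices added to all tiles number at most $2\lambda n<2t$. Every cycle of odd length $\ell$ has $\smin(C)\le(\ell-1)/2$. So the sum is at most $\ell(\ell-3)\le(1-1/\ell)L$.
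\end{proof}

The family $\cC_0$ has fewer than $n/K^2$ cycles and covers at most $2\lambda n\le t$ vertices. Deleting these vertices, and $|\cC_0|$ copies of $\ell$ from the list of lengths, therefore leaves an instance on at least $K$ vertices. In it, each vertex has at most $(1-\lambda)a+5\mu n$ non-neighbors. By (I2), it has a factor $\cC_1$ with
\[
\smin(\cC_1)\le(1-\lambda)a+5\mu n+(k-|\cC_0|-1)+2K.
\]
Since $\lambda a/\ell\ge n/(4K^4)$, Claim~\ref{cl:short} now gives
\[
\smin(\cC_0\cup\cC_1)\le a+k-1-\frac{\lambda a}{\ell}+7\mu n+2K\le a+k-1.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} leaves Conjecture~\ref{conj} open for finitely many $n$, and the value of $n_0$ is very large because we use the Regularity Lemma. However, Lemma~\ref{lem:removal} holds for every $n$, and it settles the conjecture whenever one cycle is long enough.

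\begin{proposition}
Let $G$ be an oriented graph on $n=n_1+\dots+n_k$ vertices, where all $n_i\ge3$ and $n_k\ge2(n-\delta(G))$. Then $G$ has a cycle factor $\cC$ of type $(n_1,\dots,n_k)$ with $\smax(\cC)\ge\delta(G)-(k-1)$.
\end{proposition}

\begin{proof}
For $k=1$ this is Theorem~\ref{thm:FL}. For $k\ge2$ we have $2\delta(G)-n\ge n-n_k\ge n_1$. Delete the cycle of length $n_1$ given by Lemma~\ref{lem:removal}. This does not increase $|G|-\delta(G)$, so induction on $k$ applies.
\end{proof}

In particular, Conjecture~\ref{conj} holds for all $n$ when $\delta(G)\ge(1-\frac1{2k})n$. The first paragraph of the proof of Proposition~\ref{prop:step} also shows that a smallest counterexample would either contradict El-Zahar's conjecture or be critical. An argument for critical instances of every order would therefore show that Conjecture~\ref{conj} is equivalent to El-Zahar's conjecture.

\end{document}
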